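\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\rra}{\rightrightarrows}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\np}{\mathrm{np}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Non-proper Lie groupoids and their orbit spaces]{Non-\'etale, non-proper Lie groupoids determined by their orbit spaces}
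\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58H05, 14L30, 57P05}
\keywords{Lie groupoids, diffeology, Morita equivalence, algebraic group actions}

\begin{abstract}
Miyamoto proved that passing to the diffeological orbit space is an equivalence of categories on lift-complete \'etale groupoids and surjective submersions. We extend this equivalence to lift-rigid groupoids, the largest class for which local subductions lift uniquely. They need be neither \'etale nor proper. We prove that a complex algebraic action with closed generic orbits is lift-rigid if and only if it is generically free and is locally proper outside codimension two. For a representation of a connected complex semisimple or unipotent group, the exact condition is freeness outside codimension two, and among such representations the orbit space determines both the group and the representation. We also lift many maps that are not submersions, with an exact criterion when the target is a quasifold or the leaf space of a Riemannian foliation of a compact manifold.
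\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The quotient of a manifold $M$ by a Lie groupoid $G \rra M$ has two standard smooth models. One is the differentiable stack $[M/G]$, that is, the Morita class of $G$. The other is the set of orbits $M/G$ with its quotient diffeology. They are compared by the quotient functor $\F:\mathbf{Bi}\to\mathbf{Diffeol}$, defined on the bicategory of Lie groupoids and principal bibundles. In general $\F$ loses information. Miyamoto found a large class of \'etale groupoids on which it loses none.

\begin{theorem*}[{\cite[Theorem 1.1]{Miy23}}]
The functor $\F$ is essentially surjective, full, and faithful up to isomorphism, when regarded as a functor
\begin{enumerate}[label=(\Alph*)]
\item from lift-complete \'etale groupoids and surjective submersive bibundles to second-countable quasi-\'etale spaces and surjective local subductions;
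\item from lift-complete \'etale groupoids whose orbit map is a Q-chart, and all principal bibundles, to second-countable Q-manifolds and all smooth maps.
\end{enumerate}
\end{theorem*}

This theorem has two limitations. Its groupoids have discrete isotropy, so it says nothing about, for instance, a linear representation of a group of positive dimension. And unless the isotropy is trivial, its arrows are submersions. We address both.

Let $H\rra N$ be any Lie groupoid, with orbit map $\pi_H$. We say that a smooth map $M/G\to N/H$ \define{lifts uniquely} if it is induced by a principal bibundle $G\to H$, and this bibundle is unique up to a unique isomorphism. In Section \ref{sec:rigid} we define a local property of maps to $N/H$ called \emph{rigidity}: any two lifts to $N$, even depending on extra parameters, must differ by exactly one smooth family of arrows. We call $H$ \emph{lift-rigid} if $\pi_H$ is rigid. Lift-rigid groupoids and submersive bibundles form a bicategory $\mathbf{LiftRig}$, which contains all lift-complete groupoids. Its diffeological counterpart $\mathbf{Pres}$ (Definition \ref{def:pres}) has local subductions as arrows.

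\begin{theorem}\label{thm:equiv}\leavevmode
\begin{enumerate}[label=(\Alph*)]
\item The quotient functor restricts to $\mathbf{LiftRig}\to\mathbf{Pres}$, and the restriction is essentially surjective, full, and faithful up to a unique isomorphism. In particular, lift-rigid groupoids with diffeomorphic orbit spaces are Morita equivalent. Conversely, if every local subduction from a manifold to $N/H$ lifts uniquely, then $H$ is lift-rigid.
\item For arbitrary Lie groupoids $G$ and $H$, a smooth map $f:M/G\to N/H$ is rigid if and only if $f\circ\F(Q)$ lifts uniquely for every submersive bibundle $Q$ with target $G$.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{thm:equiv} is formal. The real task is to decide which groupoids and maps are rigid, and our main result does so for algebraic actions. An action of a group $K$ is \define{locally proper} at $x$ if $x$ has a neighbourhood $O$ such that $\{g\in K\mid gO\cap O\neq\emptyset\}$ is relatively compact. We write $N^{\np}$ for the set of points of $N$ where this fails. For an algebraic action it is a closed subvariety. We regard $K\ltimes N$ as a real Lie groupoid, but codimensions are complex.

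\begin{theorem}\label{thm:alg}
Let a complex linear algebraic group $K$ act algebraically on a smooth irreducible variety $N$, with orbit map $\pi$.
\begin{enumerate}[label=(\Alph*)]
\item Suppose that generic orbits are closed. Then $K\ltimes N$ is lift-rigid if and only if generic stabilizers are trivial and $N^{\np}$ has codimension at least two.
\item Let $\varphi:U\to N$ be a holomorphic map from a connected complex manifold. Suppose that $\varphi(u)$ has trivial stabilizer and closed orbit for all $u$ in some non-empty open set, and that $\varphi^{-1}(N^{\np})$ has codimension at least two. Then $\pi\varphi$ is rigid.
\end{enumerate}
\end{theorem}

The group need not be connected or reductive, and the variety need not be affine. The space $N/K$ is the set of all orbits, so its points are usually not all closed, and the maps that (A) allows us to lift are only $C^\infty$. For many representations the hypothesis on closed orbits disappears.

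\begin{corollary}\label{cor:rep}
Let $V$ be a finite-dimensional algebraic representation of a connected complex linear algebraic group $K$ without non-trivial characters, such as a semisimple or unipotent group. Then $K\ltimes V$ is lift-rigid if and only if $K$ acts freely outside a closed subvariety of codimension at least two. If $(K,V)$ and $(K',V')$ both satisfy these conditions, then $V/K$ and $V'/K'$ are diffeomorphic if and only if there are an isomorphism of real Lie groups $K\to K'$ and an equivariant $\R$-linear isomorphism $V\to V'$.
\end{corollary}

For example, this covers the simultaneous conjugation of two or more complex $n\times n$ matrices by $\mathrm{PGL}_n(\C)$.

Finally, we determine the rigid maps for a class of \'etale targets that includes quasifold groupoids and the \'etale holonomy groupoids of Riemannian foliations of compact manifolds. Roughly, a map has a \emph{flat wall} if it is tangent to infinite order to one of its non-trivial translates along a set that locally separates the domain. See Definition \ref{def:wall}.

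\begin{theorem}\label{thm:wall}
Let $H\rra N$ be a path-complete \'etale groupoid with Hausdorff and second-countable arrow space, and let $\varphi:U\to N$ be any smooth map. Then $\pi_H\varphi$ is rigid if and only if $\varphi$ has no flat wall.
\end{theorem}

Subsection \ref{sec:examples} shows that the criterion in Theorem \ref{thm:alg} (A) becomes false if generic orbits are not closed, or if $K$ is a real group. We do not classify the lift-rigid actions in those two cases, although Proposition \ref{prop:real} gives a sufficient condition for real reductive groups.

The functor $\F$ is due to Watts \cite{Wat22}, and quasi-\'etale spaces to Villatoro \cite{Vil23}. Miyamoto's theorem generalizes results on orbifolds \cite{IZKZ10} and quasifolds \cite{KM22}, and our Section \ref{sec:equiv} follows the outline of its proof. Beyond the \'etale case, the recent articles \cite{GIZ25,CW26,MHV26} study orbit spaces of proper actions and groupoids. The uniqueness half of lift-rigidity is essentially the quasi-graphoid condition used by Debord \cite{Deb01}, and the existence half is in the spirit of a theorem of Haefliger and Salem \cite{HS91} on orbit-preserving equivariant maps of torus actions. Local properness is Palais' Cartan condition \cite{Pal61}. The idea of lifting from a quotient by Hartogs extension across codimension two comes from Schwarz's work \cite{Sch95,Sch14} on categorical quotients by reductive groups. Unlike his $2$-principal condition, ours allows non-closed orbits to fill a hypersurface. The closest precedents for Theorem \ref{thm:wall} are Chen and Ruan's unique lifting of regular orbifold maps \cite[Section 4.4]{CR02}, and Fisher and Whyte's theorem \cite{FW03} that orbit equivalences are equivariant when fixed sets do not locally disconnect. Our Baire argument there is modelled on that of \cite{CS54}.

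Section \ref{sec:prelim} fixes conventions. Section \ref{sec:rigid} introduces rigidity and proves Theorems \ref{thm:alg} and \ref{thm:wall}. Section \ref{sec:equiv} proves Theorem \ref{thm:equiv} and tests the hypotheses on examples. Corollary \ref{cor:rep} is proved in Section \ref{sec:rep}.

\section{Diffeology and Lie groupoids}\label{sec:prelim}

\subsection{Diffeology}
Our reference is \cite{IZ13}. A smooth map $f:X\to Y$ is a \define{local subduction} if, for every plot $p$ of $Y$ and all $r$ and $x$ with $p(r)=f(x)$, the plot $p$ lifts near $r$ to a plot of $X$ sending $r$ to $x$. We do not require surjectivity. Between manifolds, these maps are the submersions. For a Lie groupoid $H\rra N$, the orbit map $\pi_H:N\to N/H$ is a surjective local subduction. A \define{lift} of a map $p:U\to N/H$ is a smooth $\varphi:U\to N$ with $\pi_H\varphi=p$. Thus a map from a manifold to $N/H$ is smooth exactly when it has local lifts.

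\subsection{Lie groupoids}
As in \cite{Miy23}, the base of a Lie groupoid is Hausdorff and second-countable, and the fibres of the source $s$ and target $t$ are Hausdorff. Other manifolds, such as arrow spaces and bibundles, may be non-Hausdorff or not second-countable. The bases of $G$ and $H$ are always $M$ and $N$.

A principal bibundle $P:G\to H$ has anchors $a:P\to M$ and $b:P\to N$, where $a$ is a principal $H$-bundle. The map $\ol P:=\F(P)$ is characterized by
\begin{equation}\label{eq:bar}
\ol P\pi_Ga=\pi_Hb .
\end{equation}
We call $P$ \define{submersive} if $b$ is a submersion. Then $\ol P$ is a local subduction, because $\pi_Hb$ is one and $\pi_Ga$ is onto. The image of $b$ is a union of orbits, so $b$ is onto exactly when $\ol P$ is.

We use two standard facts \cite[Section 3]{Ler10}. First, a smooth functor $\Phi:G\to H$ gives a principal bibundle $\langle\Phi\rangle=\{(x,h)\mid\Phi(x)=t(h)\}$, with $a=\pr_1$ and $b=s\pr_2$, and isomorphisms $\langle\Phi\rangle\to\langle\Psi\rangle$ correspond bijectively to smooth natural transformations. Second, for a countable open cover $\{U_i\}$ of $M$, the pullback $G'\rra\bigsqcup U_i$ of $G$ is Morita equivalent to $G$, and if the cover is fine enough, a given principal bibundle $G\to H$ corresponds to $\langle\Phi\rangle$ for some $\Phi:G'\to H$.

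\section{Lift-rigid Lie groupoids}\label{sec:rigid}

Given smooth maps $\varphi,\psi:W\to N$, an \define{isomorphism} $h:\varphi\Rightarrow\psi$ is a smooth map $h:W\to H$ with $sh=\varphi$ and $th=\psi$. For $H=K\ltimes N$, it is a smooth map $h:W\to K$ with $\psi(w)=h(w)\varphi(w)$.

\begin{definition}
Let $U$ be a manifold. A smooth map $p:U\to N/H$ is \define{rigid} if, for every submersion $q:W\to U$, there is exactly one isomorphism between any two lifts of $pq$. A smooth map $f:M/G\to N/H$ is \define{rigid} if $f\pi_G$ is. The groupoid $H$ is \define{lift-rigid} if $\pi_H$ is rigid.
\end{definition}

\begin{lemma}\label{lem:basic}
Let $p:U\to N/H$ be smooth.
\begin{enumerate}[label=(\alph*)]
\item Rigidity is local. If $\varphi$ lifts $p$, then $p$ is rigid if and only if, for every submersion $q$, each germ of a lift of $pq$ is uniquely isomorphic to the germ of $\varphi q$.
\item Let $a:P\to U$ be a submersion. If $p$ is rigid, then so is $pa$. The converse holds if $a$ is onto.
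\item If $H$ is \'etale and every smooth path in an orbit is constant, it suffices to test rigidity on open inclusions $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Isomorphisms can be composed and inverted pointwise, and locally unique isomorphisms glue.

(b) The first claim is immediate. For the converse, let $\varphi,\psi$ lift $pq$. The projection $W\times_UP\to P$ is a submersion, and $r:W\times_UP\to W$ is a surjective submersion. So there is an isomorphism $h:\varphi r\Rightarrow\psi r$, unique over every open set. Composing $h$ with local sections of $r$ gives local isomorphisms $\varphi\Rightarrow\psi$. These are unique, because each pulls back to a restriction of $h$.

(c) Locally, $q$ is a projection $U'\times B\to U'$ with $B$ a ball. A lift of $pq$ sends each $\{u\}\times B$ into an orbit, so it is constant there. An isomorphism between two lifts then sends $\{u\}\times B$ into a fibre of $s$, which is discrete. Hence all lifts and isomorphisms are pulled back from $U'$.
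\end{proof}

\begin{remark}\label{rem:lc}
In \cite{Miy23}, a groupoid as in (c) is lift-complete if it is effective and every local lift of $\pi_H$ is locally isomorphic to $\id_N$. Effectiveness says that these isomorphisms are unique. So for groupoids as in (c), lift-complete and lift-rigid mean the same thing. If moreover $\pi_H$ is a Q-chart, meaning that two lifts of a plot which agree at a point have the same germ there, then $H$ has trivial isotropy and every smooth map to $N/H$ is rigid. Thus Theorem \ref{thm:equiv} contains the fullness and faithfulness in both parts of Miyamoto's theorem.
\end{remark}

\subsection{Necessary lemmas}\label{sec:lemmas}

In this subsection and the next, $K$ and $N$ are as in Theorem \ref{thm:alg}, and ``generic'' refers to a non-empty Zariski-open set. We fix a closed embedding of varieties $K\subseteq\C^m$.

The invariant set $N^{\np}$ is Zariski-closed. Indeed, take the closure of $\{(g,x,gx)\}$ in $\mathbb P^m\times N\times N$, which is the same in the Zariski and classical topologies. Its part at infinity projects to a Zariski-closed subset of $N\times N$, and $N^{\np}$ is the intersection of that subset with the diagonal.

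The first lemma recovers a group element from its effect on a point, up to a denominator that does not involve the image point.

\begin{lemma}\label{lem:denom}
Let $U$ be a connected complex manifold and $\varphi:U\to N$ a holomorphic map. Suppose that $\varphi(u)$ has trivial stabilizer and closed orbit for all $u$ in a non-empty open set $U_0$. Let $N_1\subseteq N$ be an affine open subset. Then every point of $U$ has a connected neighbourhood $U_1$ with holomorphic maps $p:U_1\to\C$ and $c_1,\dots,c_d:U_1\to\C^m$, and regular functions $e_1,\dots,e_d$ on $N_1$, such that $p\not\equiv0$ and
\begin{equation}\label{eq:denom}
p(u)\,g=\sum_{i=1}^d e_i(g\varphi(u))\,c_i(u)
\end{equation}
for all $u\in U_1$ and $g\in K$ with $g\varphi(u)\in N_1$.
\end{lemma}

\begin{proof}
Let $e_1,e_2,\dots$ span $\C[N_1]$ as a vector space. For each $d$, consider the linear system in unknown vectors $c_1,\dots,c_d$ given by
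\[
\sum_{i=1}^d e_i(g\varphi(u))\,c_i=g,
\]
with one vector equation for every $g\in K$ such that $g\varphi(U)$ meets $N_1$. Its coefficients lie in the field of meromorphic functions on $U$. Suppose it has no solution over that field. Then a finite combination of its scalar equations, with meromorphic coefficients, reads $0=1$. Hence, for $u$ outside a closed nowhere dense set, the equations with $g\varphi(u)\in N_1$ have no solution over $\C$. If this happened for every $d$, Baire's theorem would give $u\in U_0$ at which they have no solution for any $d$.

However, for $u\in U_0$ the orbit map $g\mapsto g\varphi(u)$ is an isomorphism of $K$ onto a closed subvariety of $N$. Its inverse, restricted to $K\varphi(u)\cap N_1$, extends to a regular map $N_1\to\C^m$ because $N_1$ is affine. This extension is a solution for some $d$.

So for some $d$ there is a meromorphic solution. Clear its denominators near the given point. For each $g$, we obtain \eqref{eq:denom} for a dense set of $u$, and then by continuity whenever $g\varphi(u)\in N_1$.
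\end{proof}

The second lemma is a Hartogs theorem for smooth functions with a holomorphic denominator. It belongs to the circle of division theorems in \cite{Mal66}, but has an elementary proof.

\begin{lemma}\label{lem:hartogs}
Let $U\subseteq\C^n$ be open and connected, $p\not\equiv0$ a holomorphic function on $U$, $\Sigma\subseteq U$ an analytic subset of codimension at least two, and $B\subseteq\R^l$ open. If $k:(U\smallsetminus\Sigma)\times B\to\C$ is smooth and $pk$ extends smoothly to $U\times B$, then so does $k$.
\end{lemma}

\begin{proof}
We start with an estimate in one variable. Let $\Delta\subseteq\C$ be a closed disc. For every $r\geq0$ there is a constant $C$ such that
\begin{equation}\label{eq:est}
\|\kappa\|_{C^r(\Delta)}\leq C\,\|(z-\alpha)\kappa\|_{C^{r+1}(\Delta)}
\quad\text{for all }\alpha\in\Delta,\ \kappa\in C^\infty(\Delta,\C).
\end{equation}
To see this, put $F=(z-\alpha)\kappa$, and let $T$ be its Taylor polynomial of degree $r$ at $\alpha$, written in $z-\alpha$ and $\ol{z-\alpha}$. Since $\kappa$ is smooth, $z-\alpha$ divides every monomial of $T$. So $T/(z-\alpha)$ is a polynomial whose coefficients are bounded by a constant times $\|F\|_{C^r}$. For $j\leq r$, the derivatives of order $j$ of $F-T$ are bounded by a constant times $\|F\|_{C^{r+1}}|z-\alpha|^{r+1-j}$, and those of $(z-\alpha)^{-1}$ by a constant times $|z-\alpha|^{-1-j}$. The Leibniz rule bounds the derivatives of order at most $r$ of $(F-T)/(z-\alpha)$, which proves \eqref{eq:est}.

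Next we show that $k$ is bounded near any point of $U\times B$. By Weierstrass preparation, after a linear change of coordinates and division by a unit, we may assume that $p(z,z')=\prod_{i=1}^\nu(z-\alpha_i(z'))$ on a closed polydisc $\Delta\times\Delta'$ about the point, with all roots in $\Delta$. The projection of $\Sigma$ to $\C^{n-1}$ has measure zero. So for a dense set of $z'$, the function $k(\cdot,z',\beta)$ is smooth on all of $\Delta$ for every $\beta\in B$. Applying \eqref{eq:est} once for each root gives
\[
\sup_\Delta|k(\cdot,z',\beta)|\leq C'\,\|(pk)(\cdot,z',\beta)\|_{C^\nu(\Delta)},
\]
with $C'$ independent of $z'$ and $\beta$. The right side is locally bounded because $pk$ extends smoothly. By density, $k$ is locally bounded.

For any first-order real partial derivative $\partial$, we have $p^2\,\partial k=p\,\partial(pk)-(\partial p)(pk)$. So $\partial k$ satisfies the hypothesis of the lemma, with $p^2$ in place of $p$. By induction, every derivative of $k$ is bounded near every point of $U\times B$. Now almost every segment issuing from a given point outside $\Sigma\times B$ misses $\Sigma\times B$. Hence every derivative of $k$ is Lipschitz on small balls with $\Sigma\times B$ removed, and extends continuously. The fundamental theorem of calculus holds for these extensions along a dense set of segments, hence along all segments. The extension of $k$ is therefore smooth.
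\end{proof}

The third lemma describes the action near a general point of an invariant hypersurface. We use Rosenlicht's theorem \cite[Section 2.3]{PV94}: finitely many invariant rational functions separate the orbits in some non-empty invariant Zariski-open set, and the transcendence degree of $\C(N)^K$ is the codimension of a generic orbit.

\begin{lemma}\label{lem:normal}
Suppose that generic stabilizers are trivial. Let $D\subseteq N$ be an irreducible hypersurface that is invariant under the identity component of $K$ and contains a point with finite stabilizer. There are an embedded polydisc $S\subseteq N$, with coordinates $(w,z)$ in which $S\cap D=\{z=0\}$, and a finite set $\mu$ of roots of unity, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The action map $K\times S\to N$ is a local biholomorphism.
\item For $\zeta\in\mu$, the rotation $r_\zeta(w,z)=(w,\zeta z)$ keeps each point of $S$ in its orbit.
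\item Suppose that there are continuous maps $h_\zeta:S\to K$, for $\zeta\in\mu$, with $r_\zeta(y)=h_\zeta(y)y$. Then whenever $y$ and $gy$ both lie in $S$, we have $g=h_\zeta(y)$ for some $\zeta$. Moreover, the action is locally proper at every point of $S$.
\item If $D$ is the divisor of an invariant regular function, we can take $\mu=\{1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Finiteness of the stabilizer is a Zariski-open condition, so it holds at some smooth point of $D$. Through that point choose a smooth irreducible locally closed subvariety $Y$, of dimension $n=\dim N-\dim K$, transverse to the orbit. After shrinking $Y$, the map $K\times Y\to N$ is a local biholomorphism, and $Y$ meets $D$ transversely in a smooth irreducible hypersurface $E$.

Since $KY$ is open, invariant rational functions restrict injectively to $Y$. By Rosenlicht's theorem, $\C(Y)$ is a finite extension of $\C(N)^K$. So the order of vanishing along $E$ restricts to a non-trivial valuation of $\C(N)^K$, and $\C(E)$ is finite over its residue field. We can therefore choose invariants $w_1,\dots,w_{n-1}$ with algebraically independent restrictions to $E$, and an invariant $w_n$ that vanishes along $E$ to some order $\nu\geq1$. In the situation of (d), we take for $w_n$ the given function, so that $\nu=1$.

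Let $N^\circ$ be a non-empty invariant Zariski-open set on which stabilizers are trivial, the $w_i$ are regular, and orbits are separated by finitely many regular invariants $f_j$. Near a generic point of $E$, we can write $w_n=z^\nu$ on $Y$, where $(w,z)=(w_1,\dots,w_{n-1},z)$ are holomorphic coordinates. Let $S\subseteq Y$ be a polydisc about that point, so small that $S\smallsetminus D\subseteq N^\circ$. Two points of $S\smallsetminus D$ in the same orbit differ by some $r_\zeta$ with $\zeta^\nu=1$.

Let $\mu$ consist of those $\zeta$ for which all the functions $f_jr_\zeta-f_j$ vanish identically. For each other $\zeta$, one of these functions is an integer power of $z$ times a holomorphic function that is not identically zero on $\{z=0\}$. Move the centre of $S$ along $E$, and shrink $S$, so that these finitely many holomorphic functions have no zeros. Now two points of $S\smallsetminus D$ are in the same orbit exactly when they differ by $r_\zeta$ with $\zeta\in\mu$. Since rotations fix $S\cap D$, this gives (a), (b) and (d).

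For (c), let $R=\{(g,y)\in K\times S\mid gy\in S\}$. By (a), the map $R\to S$ given by $(g,y)\mapsto gy$ is a local biholomorphism. By inversion, so is $(g,y)\mapsto y$. Hence the pairs with $y,gy\notin D$ are dense in $R$. They lie on the graphs of the $h_\zeta$, because such $y$ have trivial stabilizer. The union of these graphs is closed, so it contains $R$. Finally, take compact neighbourhoods $S_1$ of a point in $S$, and $K_1$ of the identity in $K$. Then $O=K_1S_1$ is a neighbourhood of that point in $N$, and if $gO$ meets $O$, then $g$ lies in the compact set $\bigcup_\zeta K_1h_\zeta(S_1)K_1^{-1}$.
\end{proof}

\subsection{Lift-rigid algebraic actions}\label{sec:alg}

\begin{proof}[Proof of Theorem \ref{thm:alg} (B)]
By Lemma \ref{lem:basic} (a), it is enough to consider a smooth map $\psi:W\to N$ with $\psi(u,\beta)\in K\varphi(u)$, where $W=U_1\times B$ is a product of balls that we may shrink about a given point. We need a unique smooth $h:W\to K$ with $\psi(u,\beta)=h(u,\beta)\varphi(u)$.

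Shrink $W$ so that $\psi(W)$ lies in an affine open set $N_1$ and \eqref{eq:denom} holds on $U_1$. The map
\[
F:W\to\C^m,\qquad F(u,\beta)=\sum_i e_i(\psi(u,\beta))\,c_i(u)
\]
is smooth, and any $g$ with $g\varphi(u)=\psi(u,\beta)$ satisfies $p(u)g=F(u,\beta)$. So on the dense open set $W^\circ=\{p\neq0\}$, the smooth map $h=F/p$ is the one and only solution. This proves uniqueness. It remains to extend $h$.

Put $\Sigma=\varphi^{-1}(N^{\np})$. First take $w_0=(u_0,\beta_0)\in W$ with $u_0\notin\Sigma$. Write $x=\varphi(u_0)$ and $\psi(w_0)=g_0x$. The stabilizer $K_x$ is a compact affine variety, hence finite. By local properness at $x$, the elements $g_0^{-1}h(w)$ stay in a compact set as $w\to w_0$ in $W^\circ$, and their limit points lie in $K_x$. Now $W^\circ$ meets each small product of balls about $w_0$ in a connected set, since the zero set of a holomorphic function does not disconnect. Therefore $h(w)$ converges to a single element $g_1$. The map $(g,y)\mapsto(y,gy)$ is an immersion at $(g_1,x)$, because $K_x$ is finite. So there is a smooth map $\lambda$, from a neighbourhood of $(x,g_1x)$ to $K$, with $\lambda(y,gy)=g$ for $(g,y)$ near $(g_1,x)$. Then $\lambda(\varphi(u),\psi(u,\beta))$ extends $h$ smoothly across $w_0$.

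Thus $h$ is smooth on $(U_1\smallsetminus\Sigma)\times B$, and $ph=F$ there. By Lemma \ref{lem:hartogs}, it extends to a smooth map $W\to\C^m$. By continuity, the extension takes values in the closed submanifold $K$ and carries $\varphi$ to $\psi$.
\end{proof}

The next proposition needs no hypothesis on closed orbits.

\begin{proposition}\label{prop:nec}
If $K\ltimes N$ is lift-rigid, then generic stabilizers are trivial, and the points with infinite stabilizer form a subvariety of codimension at least two.
\end{proposition}

\begin{proof}
If the variety $\{(g,x)\mid gx=x,\ g\neq1\}$ dominated $N$, its projection to $N$ would be a submersion at some smooth point. A local section would then be a non-trivial automorphism of a germ of $\id_N$. So generic stabilizers are trivial.

Let $\rho_x:\mathfrak k\to T_xN$ be the infinitesimal action, and suppose that the subvariety where $\rho$ is not injective contains a hypersurface. Near a generic point $x_0$, this hypersurface is $\{z=0\}$ for a holomorphic coordinate $z$, and $\rho$ has constant rank along it. So there is a holomorphic $\mathfrak k$-valued function $\xi$ near $x_0$ with $\xi(x_0)\neq0$ and $\rho(\xi)=zv$, for a holomorphic vector field $v$.

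Regard $\bar zv$ as a smooth real vector field. It vanishes on $\{z=0\}$, and elsewhere equals $\rho((\bar z/z)\xi)$. Hence its local flow $\psi(\tau,x)$ preserves orbits. Rigidity, applied to the submersion $(\tau,x)\mapsto x$, gives $\psi(\tau,x)=h(\tau,x)x$ with $h$ smooth. We have $h(0,x)=1$, because generic stabilizers are trivial. Differentiating at $\tau=0$ gives $\bar zv=\rho(\eta)$ for a smooth $\mathfrak k$-valued function $\eta$. Since $\rho$ is generically injective, $\eta=(\bar z/z)\xi$ on $\{z\neq0\}$. This has no limit at $x_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg} (A)]
Sufficiency is part (B) with $\varphi=\id_N$. Conversely, let $K\ltimes N$ be lift-rigid. By Proposition \ref{prop:nec}, generic stabilizers are trivial. Apply Lemma \ref{lem:denom} to $\id_N$ at a point of $N_1$. Then \eqref{eq:denom} shows that the action is locally proper at the points of $U_1\cap N_1$ where $p\neq0$. So $N^{\np}\neq N$.

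Suppose that some component $D$ of $N^{\np}$ is a hypersurface. It is invariant under the identity component of $K$, and by Proposition \ref{prop:nec} it contains a point with finite stabilizer. Take $S$ and $\mu$ from Lemma \ref{lem:normal}. Applying Lemma \ref{lem:basic} (b) to the submersions $K\times S\to N$ and $K\times S\to S$, we see that $\pi|_S$ is rigid. Each $r_\zeta$ with $\zeta\in\mu$ is a lift of $\pi|_S$, so it is isomorphic to the inclusion of $S$. By Lemma \ref{lem:normal} (c), the action is locally proper along $S\cap D$, a contradiction.
\end{proof}

\subsection{Rigid maps to \'etale groupoids}\label{sec:etale}

In this subsection $H$ is \'etale, with Hausdorff and second-countable arrow space. Its orbits are countable, so Lemma \ref{lem:basic} (c) applies. The units are open and closed in $H$. More generally, two continuous maps $h,h'$ into $H$ with $sh=sh'$ agree on an open and closed set. A \define{transition} is a diffeomorphism $t\sigma$, where $\sigma$ is a local section of $s$.

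\begin{definition}\label{def:wall}
We call $H$ \define{path-complete} if a continuous path $c:[0,1)\to H$ extends continuously to $[0,1]$ whenever $sc$ and $tc$ extend to smooth paths on $[0,1]$ that end in the same orbit.

For a smooth map $h:B\to H$, let $Z(h)\subseteq B$ be the closed set where $sh$ and $th$ have the same infinite jet. A \define{flat wall} of $\varphi:U\to N$ is a smooth map $h:B\to H$, on a non-empty connected open set $B\subseteq U$, such that $sh=\varphi|_B$, the values of $h$ are not units, and $B\smallsetminus Z(h)$ is empty or disconnected.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:wall}]
Let $h:B\to H$ be a flat wall. If $Z(h)=B$, then $h$ is a non-trivial automorphism of $\varphi|_B$. Otherwise write $B\smallsetminus Z(h)=W_1\sqcup W_2$, with both sets open and non-empty. Define $\psi$ to be $th$ on $W_1$, and $\varphi$ on $B\smallsetminus W_1$. It is smooth, because $th$ and $\varphi$ agree to infinite order on the boundary of $W_1$ in $B$. If $\pi_H\varphi$ were rigid, there would be an isomorphism $\varphi\Rightarrow\psi$ on $B$. By uniqueness, it would equal $h$ on $W_1$ and take unit values on $W_2$. This contradicts the connectedness of $B$. So in either case $\pi_H\varphi$ is not rigid.

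Now suppose that $\varphi$ has no flat wall. By also considering restrictions to small balls, we obtain:
\begin{itemize}
\item[($*$)] if $B$ is open and connected, and $k:B\to H$ is smooth with $sk=\varphi|_B$ and non-unit values, then $B\smallsetminus Z(k)$ is connected and dense in $B$.
\end{itemize}
In particular, germs of $\varphi$ have no non-trivial automorphisms. Let $\psi$ be another lift of $\pi_H\varphi$ on an open set, which we may take to be $U$. The local isomorphisms $\varphi\Rightarrow\psi$ glue to an isomorphism $h$ on a maximal open set. Let $C$ be its complement, and suppose that $C\neq\emptyset$. Composing $\psi$ locally with a transition does not change $C$.

We need the following observation. Suppose that a segment in a chart avoids $C$, except at its endpoint $u_0$. By path-completeness, $h$ converges along the segment. Let $\sigma$ be a local section of $s$ through the limit, and put $k=\sigma\varphi$ on a small ball $B'$ about $u_0$. Then $k=h$ near the end of the segment. Hence $k=h$, and $tk=\psi$, on the whole component of $B'\smallsetminus C$ through which the segment approaches $u_0$.

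Cover $H$ by countably many compact sets $H_j$, each contained in the image of a local section that defines a transition $T_j$. The closed sets $\{u\mid(\psi(u),\varphi(u))\in(s,t)(H_j)\}$ cover $U$. By Baire's theorem, one of them contains a non-empty relatively open subset of $C$. Replacing $\psi$ by $T_j\psi$, we find a coordinate ball $B$ meeting $C$, such that $\psi=\varphi$ on $C\cap B$, and both maps send $B$ into one chart. There are two cases.

\emph{Case 1: $\psi-\varphi$ is not flat at some point of $C\cap B$.} Among the partial derivatives of its components that do not vanish on all of $C\cap B$, choose one of least order, and a point $u_0\in C\cap B$ where it is non-zero. The order is positive. So some derivative of one order lower vanishes on $C\cap B$ and has non-zero differential at $u_0$. Taking it as a coordinate, we may assume that $C$ lies in a hyperplane near $u_0$. Apply the observation to a normal segment on one side. After composing $\psi$ with a transition, we get $\psi=\varphi$ on a half-ball. Apply it on the other side to get $k$ with $tk=\psi$ on the opposite half-ball. Then $Z(k)$ contains the hyperplane near $u_0$. By ($*$), the values of $k$ are units. Thus $\psi=\varphi$ near $u_0$, contradicting $u_0\in C$.

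\emph{Case 2: $\psi-\varphi$ is flat at every point of $C\cap B$.} Since $B$ meets $C$, there is $u\in B$ with $\psi(u)\neq\varphi(u)$. Follow a segment from $u$ towards a point of $C\cap B$ until it first meets $C$, at $u_0$. The observation gives $k$ on a ball $B'\subseteq B$, and a component $W$ of $B'\smallsetminus C$ on which $tk=\psi$. As $h(u)$ is not a unit, neither are the values of $k$. The boundary of $W$ in $B'$ lies in $C$, so there $tk$, $\psi$ and $\varphi$ all have the same infinite jet. Hence $B'\smallsetminus Z(k)$ misses this boundary. By ($*$), it is connected and dense, so it lies in $W$. Thus $W$ is dense in $B'$, and $tk=\psi$ on $B'$. This again contradicts $u_0\in C$.
\end{proof}

\begin{example}
The action groupoid of a countable group is path-complete, since the group element is constant along a path. So is a quasifold groupoid: after translating by a local section, we may assume that $sc$ and $tc$ end at the same point, and then work in one chart. A Hausdorff germ groupoid of a pseudogroup that is complete in Haefliger's sense (see \cite[Section 3.2]{Miy23}) is also path-complete, because for $\tau$ near $1$ the arrow $c(\tau)$ lies on a section of $s$ defined along the rest of $sc$. This covers Riemannian foliations of compact manifolds.

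Suppose also that no non-unit arrow has the infinite jet of the identity, as for effective quasifold groupoids and Riemannian foliations. Suppose that at each point some minor of $d\varphi$ of size $\dim N$ is not flat. Then $\varphi$ has no flat wall. Otherwise there would be a point $u$ and a function $e$, not flat at $\varphi(u)$, with $e\varphi$ flat at $u$. Choose $e$ with least order of vanishing. The chain rule and Cramer's rule show that every $(\partial_ie)\varphi$ is flat at $u$, which contradicts minimality. Thus folds, branched covers and blow-downs all give rigid maps.
\end{example}

\section{An equivalence of categories}\label{sec:equiv}

We now allow arbitrary Lie groupoids $G$ and $H$. We begin with the arrows.

\begin{proof}[Proof of Theorem \ref{thm:equiv} (B)]
Let $f$ be rigid. For submersive $Q$, the map $f\ol Q$ is rigid by \eqref{eq:bar} and Lemma \ref{lem:basic} (b). So it is enough to show that $f$ lifts uniquely. In doing so, we may replace $G$ by its pullback to an open cover.

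We may therefore assume that $f\pi_G$ has a global lift $\varphi:M\to N$. Both $\varphi s$ and $\varphi t$ lift $f\pi_Gs$, and $s$ is a submersion, so there is a unique isomorphism $\Phi:\varphi s\Rightarrow\varphi t$. It is a smooth map $G\to H$. On the manifold of composable pairs, $\Phi(gg')$ and $\Phi(g)\Phi(g')$ are both isomorphisms $\varphi s\pr_2\Rightarrow\varphi t\pr_1$. They agree because $s\pr_2$ is a submersion. Thus $\Phi$ is a functor, and $\langle\Phi\rangle$ induces $f$.

Given two bibundles inducing $f$, we may assume that they come from functors $\Phi$ and $\Psi$, with base maps $\varphi$ and $\psi$. There is exactly one isomorphism $\alpha:\varphi\Rightarrow\psi$. The maps $g\mapsto\alpha(t(g))\Phi(g)$ and $g\mapsto\Psi(g)\alpha(s(g))$ are both isomorphisms $\varphi s\Rightarrow\psi t$, so they agree. Hence $\alpha$ is a natural transformation, and it is the only one.

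Conversely, let $q:W\to M$ be a submersion from a ball, viewed as a groupoid with only unit arrows. Then $Q=\langle q\rangle$ is submersive. Two lifts $\varphi,\psi$ of $f\pi_Gq$ give bibundles $\langle\varphi\rangle,\langle\psi\rangle$ that induce $f\ol Q$. If that map lifts uniquely, there is exactly one isomorphism $\varphi\Rightarrow\psi$. By locality, $f$ is rigid.
\end{proof}

\begin{proposition}\label{prop:subd}
Let $H$ be lift-rigid and $G$ arbitrary. Every local subduction $f:M/G\to N/H$ is rigid, and every principal bibundle inducing it is submersive.
\end{proposition}

\begin{proof}
Let $\varphi:U\to N$ be a local lift of $p=f\pi_G$, and let $a,b$ be the anchors of the $H$-bundle $\langle\varphi\rangle$. Fix $u\in U$. Since $p$ is a local subduction, there is a smooth map $\tau$ from a neighbourhood of $\varphi(u)$ to $U$, with $\tau(\varphi(u))=u$ and $p\tau=\pi_H$. Then $\varphi\tau$ lifts $\pi_H$, so there is an isomorphism $h:\id\Rightarrow\varphi\tau$. The map $y\mapsto(\tau(y),h(y))$ is a local section of $b$ through a point of $a^{-1}(u)$. Translating by local bisections of $H$, we see that $b$ is a submersion at every point of $a^{-1}(u)$.

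Thus $b$ is a submersion. Since $pa=\pi_Hb$, Lemma \ref{lem:basic} (b) shows that $p|_U$ is rigid. Any principal bibundle inducing $f$ is, as an $H$-bundle, locally of the form $\langle\varphi\rangle$, so it is submersive.
\end{proof}

It remains to describe the orbit spaces intrinsically.

\begin{definition}\label{def:pres}
A \define{presentation} of a diffeological space $X$ consists of a surjective local subduction $\pi:N\to X$ from a Hausdorff second-countable manifold, and two submersions $s,t:R\to N$ with Hausdorff fibres and $\pi s=\pi t$. We require that for every submersion $\varphi:W\to N$ and every smooth $\psi:W\to N$ with $\pi\varphi=\pi\psi$, there is a unique smooth $h:W\to R$ with $sh=\varphi$ and $th=\psi$. The category $\mathbf{Pres}$ consists of the spaces that admit a presentation, and the local subductions between them.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:equiv} (A)]
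A lift-rigid groupoid is a presentation of its orbit space, so $\F$ restricts as stated. By Proposition \ref{prop:subd} and part (B), the restriction is full, and faithful up to a unique isomorphism.

Given a presentation of $X$, apply its universal property to the pairs $(\id,\id)$ on $N$, $(t,s)$ on $R$, and $(s\pr_2,t\pr_1)$ on the manifold of composable pairs. This gives a smooth unit, inversion and multiplication on $R\rra N$. Each groupoid axiom equates two maps into $R$ with the same source and target, where the source is a submersion, so it holds by uniqueness. If $\pi(x)=\pi(y)$, lift $\pi$ along itself to a map $\psi$, defined near $x$, with $\psi(x)=y$. The pair $(\id,\psi)$ then yields an arrow from $x$ to $y$. So the orbits are the fibres of the subduction $\pi$, and $N/R\cong X$. The universal property says that $R$ is lift-rigid. This proves essential surjectivity.

Let $f$ be a diffeomorphism between orbit spaces of lift-rigid groupoids, and lift $f$ and $f^{-1}$. The two composites of these lifts induce identity maps, so they are isomorphic to identity bibundles. Hence $f$ is induced by a Morita equivalence.

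Finally, $\pi_Hq$ is a local subduction for every submersion $q$ into $N$. If all these maps lift uniquely, the last paragraph of the proof of (B) shows that $\pi_H$ is rigid.
\end{proof}

\subsection{Examples and extensions}\label{sec:examples}

Each of the following examples tests one condition in Theorem \ref{thm:alg} (A).

\begin{example}[Codimension one]
Let $\C$ act on $\C^2$ by $(x,y)\mapsto(x,y+\tau x)$, and by $(x,y)\mapsto(x,y+\tau x^2)$. Both actions have closed orbits, and are free and locally proper off $\{x=0\}$. They have the same orbits, hence the same diffeological orbit space. They are not Morita equivalent, since the isotropy representation at a fixed point is non-trivial for the first and trivial for the second.
\end{example}

\begin{example}[Non-closed orbits]
The scaling action of $\C^\times$ on $\C^2$ is free and locally proper off the origin. It is not lift-rigid, because $x\mapsto|x|^2x$ preserves orbits, while $|x|^2$ does not take values in $\C^\times$.
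\end{example}

\begin{example}[Freeness without local properness]
Let $K$ be the normalizer of the diagonal torus in $\mathrm{SL}_2(\C)$. It acts freely on $\C^2\smallsetminus\{0\}$, and its generic orbits $\{xy=\pm c\}$ are closed. The map $(x,y)\mapsto(x,-y)$ preserves orbits. Off the axes, it is effected only by the antidiagonal matrix with entries $x/y$ and $-y/x$, which is unbounded near the axes. So this action is not lift-rigid.
\end{example}

\begin{example}[Real groups]
The action of $\mathrm{SO}(2)$ on $\R^2$ is proper, and free off the origin. A reflection preserves orbits, but is not of the form $x\mapsto h(x)x$ with $h$ smooth, as its derivative at $0$ shows.
\end{example}

For real reductive groups, a stronger condition on the complexification suffices.

\begin{proposition}\label{prop:real}
Let a reductive algebraic group $K$ act on a smooth affine variety $N$, all defined over $\R$. Suppose that, outside a closed subvariety of codimension at least two, all complex points have trivial stabilizer and closed orbit. Then $K(\R)\ltimes N(\R)$ is lift-rigid.
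\end{proposition}

\begin{proof}
By Luna's slice theorem \cite{Lun73}, the set $N^\circ$ of points with trivial stabilizer and closed orbit is the preimage of an open subset of the categorical quotient, and is a principal bundle over it. So $(g,x)\mapsto(x,gx)$ is a closed embedding $K\times N^\circ\to N^\circ\times N$. Embed $K$ as a closed subvariety of an affine space over $\R$. Let $I\subseteq A=\R[N]$ be the ideal of those $p$ for which $p(x)g=Q(x,gx)$ for some vector-valued regular function $Q$ on $N\times N$. The closed embedding shows that $I$ has no zeros in $N^\circ$. Choose generators $p_1,\dots,p_r$ of $I$, with corresponding $Q_1,\dots,Q_r$.

Regular functions on $N$ extend across codimension two, so the sequence
\[
A\xrightarrow{\ h\mapsto(p_ih)\ }A^r\xrightarrow{\ (F_i)\mapsto(p_iF_j-p_jF_i)\ }A^{r^2}
\]
is exact. Let $B$ be a ball. At any point of $N(\R)\times B$, the ring of smooth germs is flat over the ring of analytic germs \cite[Chapter VI]{Mal66}, and hence over $A$. So the sequence is also exact for smooth germs.

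Let $\psi(x,\beta)\in K(\R)x$ be a smooth germ, and put $F_i=Q_i(x,\psi)$. At each point, $F_i=p_i(x)g$ for any $g$ with $gx=\psi(x,\beta)$. Thus $p_iF_j=p_jF_i$, and so $F_i=p_ih$ for a smooth germ $h$. On the dense set where some $p_i$ is non-zero, $h$ is the unique element of $K(\R)$ carrying $x$ to $\psi$. By continuity, $h$ is the unique isomorphism required by Lemma \ref{lem:basic} (a).
\end{proof}

\section{Application to representations}\label{sec:rep}

For groups without characters, the hypotheses of Theorem \ref{thm:alg} (A) can be read off from the stabilizers. We use Popov's theorem \cite{Pop72}: if a connected linear algebraic group without non-trivial characters acts on an affine variety with factorial coordinate ring, and generic orbits are affine varieties, then generic orbits are closed.

\begin{proposition}\label{prop:nochar}
Let $K$ be a connected complex linear algebraic group without non-trivial characters. Let it act on a smooth affine variety $N$ such that $\C[N]$ is a unique factorization domain whose units are constants. The following are equivalent.
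\begin{enumerate}[label=(\alph*)]
\item $K\ltimes N$ is lift-rigid.
\item Generic stabilizers are trivial, and stabilizers are finite outside a closed subvariety of codimension at least two.
\item The action is free outside a closed subvariety of codimension at least two.
\end{enumerate}
\end{proposition}

\begin{proof}
Proposition \ref{prop:nec} shows that (a) implies (b), and (c) clearly implies (b). Assume (b). Generic orbits are isomorphic to $K$, so they are closed by Popov's theorem. As in the proof of Theorem \ref{thm:alg} (A), it follows that $N^{\np}\neq N$.

Let $D$ be an invariant irreducible hypersurface. It is the divisor of an irreducible $d\in\C[N]$, unique up to a constant. So $K$ acts on $d$ through a character, and $d$ is invariant. By Lemma \ref{lem:normal} (d), and then (c) with $h_1=1$, the action is free and locally proper on a classical open set $KS$ that meets $D$.

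Now $N^{\np}$ and the set of points with non-trivial stabilizer are invariant constructible sets, and neither is Zariski-dense. By the previous paragraph, neither contains a dense Zariski-open subset of an invariant irreducible hypersurface. So their closures have codimension at least two. This gives (c), and Theorem \ref{thm:alg} (A) gives (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rep}]
The first statement is Proposition \ref{prop:nochar} with $N=V$. Suppose that $V/K\cong V'/K'$. By Theorem \ref{thm:equiv} (A), the action groupoids are Morita equivalent. A Morita equivalence identifies the isotropy groups of corresponding orbits, together with their representations on the normal spaces \cite{dH13}. If $0\in V$ corresponds to the orbit of $v'\in V'$, then $K\cong K'_{v'}$, so $\dim K\leq\dim K'$. By symmetry the dimensions are equal. Since $K'$ is connected, it fixes $v'$, and the normal representation at $v'$ is $V'$ itself. This gives the required isomorphisms. The converse is immediate.
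\end{proof}

\begin{example}
Let $\mathrm{PGL}_n(\C)$ act by conjugation on $k$-tuples of $n\times n$ matrices, with $n,k\geq2$. A tuple with non-trivial stabilizer commutes with a non-scalar matrix, so it preserves a subspace of some dimension $0<j<n$. Such tuples have codimension at least $(k-1)j(n-j)$, which is at least two unless $n=k=2$. In that case, a pair with non-trivial stabilizer is a commuting pair, and commuting pairs have codimension two. So the action is always lift-rigid.

Rescaling the matrices does not change stabilizers, so the same count applies to the action on $\mathrm{SL}_n(\C)^k$, whose coordinate ring is factorial with constant units. Its quotient stack parametrizes representations of a free group up to conjugation. Among lift-rigid groupoids, each of these actions is determined up to Morita equivalence by its diffeological orbit space. In contrast, the categorical quotient of pairs of $2\times2$ matrices is just $\C^5$.
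\end{example}

\begin{thebibliography}{IZKZ10}

\bibitem[CR02]{CR02} W. Chen and Y. Ruan, \emph{Orbifold Gromov--Witten theory}, Contemp. Math. 310 (2002), 25--85.

\bibitem[CS54]{CS54} E. Corominas and F. Sunyer Balaguer, \emph{Condiciones para que una funci\'on infinitamente derivable sea un polinomio}, Rev. Mat. Hisp.-Amer. (4) 14 (1954), 26--43.

\bibitem[CW26]{CW26} I. Cinzori and J. Watts, \emph{Tangent bundles of orbit spaces}, arXiv:2612.25087.

\bibitem[Deb01]{Deb01} C. Debord, \emph{Holonomy groupoids of singular foliations}, J. Differential Geom. 58 (2001), 467--500.

\bibitem[dH13]{dH13} M. del Hoyo, \emph{Lie groupoids and their orbispaces}, Port. Math. 70 (2013), 161--209.

\bibitem[FW03]{FW03} D. Fisher and K. Whyte, \emph{When is a group action determined by its orbit structure?}, Geom. Funct. Anal. 13 (2003), 1189--1200.

\bibitem[GIZ25]{GIZ25} S. G\"urer and P. Iglesias-Zemmour, \emph{On diffeology of orbit spaces}, arXiv:2508.16743.

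\bibitem[HS91]{HS91} A. Haefliger and \'E. Salem, \emph{Actions of tori on orbifolds}, Ann. Global Anal. Geom. 9 (1991), 37--59.

\bibitem[IZ13]{IZ13} P. Iglesias-Zemmour, \emph{Diffeology}, Math. Surveys Monogr. 185, Amer. Math. Soc., 2013.

\bibitem[IZKZ10]{IZKZ10} P. Iglesias-Zemmour, Y. Karshon and M. Zadka, \emph{Orbifolds as diffeologies}, Trans. Amer. Math. Soc. 362 (2010), 2811--2831.

\bibitem[KM22]{KM22} Y. Karshon and D. Miyamoto, \emph{Quasifold groupoids and diffeological quasifolds}, arXiv:2206.14776.

\bibitem[Ler10]{Ler10} E. Lerman, \emph{Orbifolds as stacks?}, Enseign. Math. 56 (2010), 315--363.

\bibitem[Lun73]{Lun73} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33 (1973), 81--105.

\bibitem[Mal66]{Mal66} B. Malgrange, \emph{Ideals of differentiable functions}, Oxford Univ. Press, 1966.

\bibitem[MHV26]{MHV26} M. de Melo, J. S. Herrera-Carmona and F. Valencia, \emph{Stratified vector fields on orbit spaces}, arXiv:2605.03174.

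\bibitem[Miy23]{Miy23} D. Miyamoto, \emph{Lie groupoids determined by their orbit spaces}, arXiv:2310.11968.

\bibitem[Pal61]{Pal61} R. S. Palais, \emph{On the existence of slices for actions of non-compact Lie groups}, Ann. of Math. 73 (1961), 295--323.

\bibitem[Pop72]{Pop72} V. L. Popov, \emph{On the stability of the action of an algebraic group on an algebraic variety}, Math. USSR-Izv. 6 (1972), 367--379.

\bibitem[PV94]{PV94} V. L. Popov and E. B. Vinberg, \emph{Invariant theory}, in Algebraic Geometry IV, Encyclopaedia Math. Sci. 55, Springer, 1994.

\bibitem[Sch95]{Sch95} G. W. Schwarz, \emph{Lifting differential operators from orbit spaces}, Ann. Sci. \'Ecole Norm. Sup. 28 (1995), 253--305.

\bibitem[Sch14]{Sch14} G. W. Schwarz, \emph{Quotients, automorphisms and differential operators}, J. London Math. Soc. 89 (2014), 169--193.

\bibitem[Vil23]{Vil23} J. Villatoro, \emph{On the integrability of Lie algebroids by diffeological spaces}, preprint, 2023.

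\bibitem[Wat22]{Wat22} J. Watts, \emph{The orbit space and basic forms of a proper Lie groupoid}, arXiv:1309.3001.

\end{thebibliography}

\end{document}
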